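\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{remark} \newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\TPbb}{{\widetilde{\Pbb}}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cD}{{\mathscr D}}
\newcommand{\cS}{{\mathscr S}}
\newcommand{\cX}{{\mathscr X}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\title[Limits of translates of plane curves: a short proof]
{A short proof of the Aluffi--Faber theorem on limits of translates of
plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

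\begin{abstract}
Aluffi and Faber classified the limits of $\PGL(3)$-translates of an
arbitrary complex plane curve by listing the components of a projective
normal cone. We give a short, self-contained proof of their theorem.
Outside of easy cases, a family of translations must satisfy a congruence
with one Puiseux root of the equation of the curve, and the family can be
read off from this congruence. This replaces the refined normal form and
the successive eliminations of the original argument.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In this note we give a short proof of the theorem of Aluffi and Faber
\cite[Theorem~2.5]{AF1} that describes how a complex plane curve $\cC$ can
degenerate under projective transformations. The curve may be singular,
reducible, or non-reduced.

The theorem arose in enumerative geometry. Together with the multiplicities
found in \cite{AF2}, which we do not discuss, it underlies the computation
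in \cite{AF0} of the degree of the orbit closure of $\cC$.

It concerns the following object. Substituting a $3\times3$ matrix into the
equation of $\cC$ defines a rational map from $\Pbb^8$ to the space of
curves of the same degree. Blowing up the base scheme of this map produces
an exceptional divisor, the \emph{projective normal cone} (PNC). The theorem
says that the components of the PNC are exactly those marked by five explicit
types of germs in $\Pbb^8$. It is stated in full as Theorem~\ref{mainmain};
for limits it has the following consequence.

\begin{theorem}[Aluffi--Faber]\label{main}
Every limit of $\cC$ along a $\Cbb((t))$-valued point of $\PGL(3)$ with
singular center lies in the orbit closure either of a cone over a proper line
section of $\cC$, or of one of the curves with infinite stabilizer that are
attached in \S\ref{germlist} to
\begin{itemize}
\item[I:] a line contained in $\cC$;
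\item[II:] a nonlinear component of $\cC$;
\item[III:] a tangent cone containing three or more distinct lines;
\item[IV:] a side of a Newton polygon at a singular or inflection point of
the support of $\cC$;
\item[V:] an order of contact between two formal branches at a singular
point.
\end{itemize}
\end{theorem}

The difficulty lies in the germs that collapse the plane to a point of $\cC$,
and we treat these as follows. Apart from an easy case, orders of vanishing
single out a line through that point. Take affine coordinates in which the
point is the origin and the line is $z=0$. After column reduction the germ is
\[
(y,z)\longmapsto(Y,Z)=\bigl(q(t)+t^by,\ r(t)+s(t)y+t^cz\bigr).
\]
Factor the equation of $\cC$ as $h(y)\prod_i(z-f_i(y))$ over the field of
Puiseux series. Limits whose equation does not involve $z$ account for no
component. For any other limit, $z$ must survive in some factor $Z-f(Y)$,
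which means that
\begin{equation}\tag{$*$}\label{star}
f(Y)\equiv r+sy \pmod{t^c}.
\end{equation}
Comparing coefficients now identifies the germ. If $q=0$ we get
$r\equiv s\equiv0$, so the germ is diagonal. If $q$ cannot be made zero, the
coefficients of $1$, $y$, $y^2$ give the germs of type~V. The other roots need
no separate study, because in that case the leading coefficient of
$(f_i-f)(Y)$ is a constant.

\begin{example}
The quintic $(z-y^2)^2=y^5$ has the roots $f_\pm=y^2\pm y^{5/2}$. For
$Y=t^4+t^5y$ and $c=10$, the congruence \eqref{star} for $f_+$ gives
$Z=t^8+2t^9y+t^{10}z$. Then
\[
Z-f_+(Y)=t^{10}(z-y^2-1)+\cdots,\qquad (f_+-f_-)(Y)=2t^{10}+\cdots,
\]
so the limit has affine equation $(z-y^2-1)(z-y^2+1)=0$.
\end{example}

In \S\ref{prelim} we state the theorem and check that the listed germs mark
components. The argument just sketched occupies \S\ref{reduction}, and
\S\ref{conclusion} deduces that there are no other components. Besides
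elementary algebraic geometry we use only the Newton--Puiseux theorem.
\smallskip

Limits of translates of plane curves were first studied by Ghizzetti
\cite{Gh}; according to \cite{AF1}, his results do not yield the PNC. The only
proof of Theorem~\ref{mainmain} known to us is that of \cite{AF1} and of its
longer first version \cite{AFG}, which follows Ghizzetti's strategy of
elimination. It establishes a refined normal form for germs
\cite[\S3.2]{AF1}, and then discards the unwanted non-diagonal germs class by
class, treating separately the branches that are transversal to a given line,
tangent to it with a given truncation, or tangent to it with another
truncation \cite[\S\S4.2--4.6]{AF1}. All of this is replaced here by
Proposition~\ref{key} and Lemma~\ref{oneroot}.

No result of those papers is assumed, but much is owed to them: the list of
germs, the use of dimension counts, Lemma~\ref{stars} with its proof, and the
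idea of expanding a limit branch by branch along a triangular germ with
$q=t^a$. For tangent branches, and for germs that have passed the earlier
reductions, \eqref{star} and the resulting expansion appear in
\cite[Lemmas~4.7 and~4.11]{AF1}. Our contribution is the observation that, for
the right choice of line, \eqref{star} can be imposed at the outset, on an
arbitrary root, and then makes those reductions unnecessary. Comparing all
roots with a fixed one is a familiar device in the study of curve
singularities; see Kuo--Lu \cite{KL} and Kuo--Parusi\'nski \cite{KP}.

\section{The PNC and its marker germs}\label{prelim}

\subsection{Germs and limits}\label{germs}
Let $F(x,y,z)$ be an equation of $\cC$, of degree $d$, and let $\Pbb^N$ be the
space of plane curves of degree $d$. The base scheme $\cS$ of the rational map
$\Pbb^8\dashrightarrow\Pbb^N$, $\alpha\mapsto F\circ\alpha$, is supported on
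the matrices with image in $\cC$. The closure
$\TPbb^8\subset\Pbb^8\times\Pbb^N$ of the graph is the blow-up along $\cS$,
and the PNC is its exceptional divisor $E$. Thus $E$ has pure dimension $7$.
It is invariant under the action
$(\alpha,\cX)\cdot M=(\alpha M,\cX\circ M)$ of $\PGL(3)$.

For a nonzero Laurent series $P$ in $t$ with coefficients in a domain, let
$v(P)$ be its order and $\ini P$ its leading coefficient. Then $\ini$ is
multiplicative. We put $v(0)=\infty$.

A \emph{germ} is a $3\times 3$ matrix $\alpha(t)$ over $\Cbb[[t]]$ with
nonzero determinant and nonzero \emph{center} $\alpha(0)$. We view its rows as
linear forms $X,Y,Z$ in $x,y,z$. Its \emph{limit} is the curve $\cX$ with
equation $\ini F(X,Y,Z)=0$, and its lift to $\TPbb^8$ is centered at
$\tilde\alpha(0)=(\alpha(0),\cX)$. This point lies in $E$ exactly when
$\alpha(0)\in\cS$. Every point of $E$ is obtained in this way: normalize an
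irreducible curve in $\TPbb^8$ that passes through the point and meets the
dense open set $\PGL(3)$.

We call germs \emph{equivalent} if they are related by a chain of the
following operations and their inverses:
\begin{itemize}
\item column operations, that is, right multiplication by
$\GL_3(\Cbb[[t]])$;
\item substitution for $t$ of a nonzero power series without constant term.
\end{itemize}
Multiplication by $M(t)$ moves $\tilde\alpha(0)$ by $M(0)$, and substitution
does not move it. So equivalent germs determine the same orbit in $\TPbb^8$.

\subsection{Centers of rank one}\label{rankone}
Let $(\alpha,\cX)\in\Pbb^8\times\Pbb^N$ with $\alpha$ of rank $1$. The matrix
$\alpha$ amounts to a point $p$, its image, and a line, its kernel. The
\emph{affine part} $\cX^\circ$ is the restriction of $\cX$, with its
multiplicities, to the complement of the kernel line. It determines $\cX$,
since the degree is known. The action of $\PGL(3)$ fixes $p$, and moves the
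kernel line together with $\cX$. Therefore:
\begin{quote}
\emph{The orbit of $(\alpha,\cX)$ is determined by $p$ and by the affine
equivalence class of $\cX^\circ$. Its dimension is
$8-\dim\Aut(\cX^\circ)$,}
\end{quote}
where $\Aut$ denotes the stabilizer in the affine group.

\subsection{Flags and roots}\label{roots}
A point of $\cC$ is \emph{special} if it is a singular point of the support or
an inflection point of a nonlinear component, and \emph{ordinary} otherwise.
There are finitely many special points.

For each flag $(p,\ell)$, consisting of a point $p\in\cC$ and a line $\ell$
through it, fix any coordinates in which $p=(1:0:0)$ and $\ell$ is $z=0$. The
tangent cone at $p$ is defined by the part $F_m(y,z)$ of lowest degree $m$ of
$F(1,y,z)$. The Newton polygon is the boundary of the convex hull of the
quadrants $(j,k)+\mathbb R_{\ge0}^2$, for $y^jz^k$ occurring in $F(1,y,z)$.

The Newton--Puiseux theorem \cite[Chapter~IV, \S3]{W} states that
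$\bigcup_n\Cbb((y^{1/n}))$ is algebraically closed. Hence, for some $n$,
\begin{equation}\label{factor}
F(1,y,z)=h(y)\prod_i\bigl(z-f_i(y)\bigr),\qquad
h\in\Cbb[y],\quad f_i\in\Cbb((y^{1/n})).
\end{equation}
We call the $f_i$, listed with repetitions, the \emph{roots}. For a Puiseux
series $g$ we write $\gamma_\lambda(g)$ for the coefficient of $y^\lambda$ and
$\ord g$ for the least exponent, with $\ord 0=\infty$.

The roots of order $>1$ are the formal branches of $\cC$ at $p$ tangent to
$\ell$. If there is one, then $F_m(1,0)=0$, so $\ell$ lies in the tangent
cone. If in addition $p$ is a nonsingular point of the support, on a component
of multiplicity $S$, then by the implicit function theorem this is the only
root of positive order, and it is repeated $S$ times.

\subsection{The five types}\label{germlist}
The following are the \emph{marker germs} of \cite[\S2.3]{AF1}. The first four
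are diagonal, so their limits are obtained by keeping the terms of $F$ of
least weight.
\smallskip

\noindent{\bf Type I.} The line $z=0$ lies in $\cC$, so that $F=z^eG$ with
$e>0$ and $z\nmid G$. The germ is $\diag(1,1,t)$, with limit $z^eG(x,y,0)$.
(In \cite{AF1} any germ whose center has this line as its image is allowed.
We show in \S\ref{statement} that they all lead to the same component.)
\smallskip

\noindent{\bf Type II.} The point $p$ is an ordinary point of a nonlinear
component $\cD$ of multiplicity $S$, and $\ell$ is its tangent line. Thus
$\cD$ has an affine equation
\begin{equation}\label{phi}
\phi\equiv y^2+\rho z \mod (y^3,yz,z^2),\qquad\rho\neq0.
\end{equation}
The germ is $\diag(1,t,t^2)$, with limit $x^{d-2S}(y^2+\rho xz)^S$.
\smallskip

\noindent{\bf Type III.} The tangent cone at $p$ contains at least three
distinct lines. The germ is $\diag(1,t,t)$, with limit $x^{d-m}F_m(y,z)$.
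\smallskip

\noindent{\bf Type IV.} The point $p$ is special, $\ell$ lies in the tangent
cone, and the Newton polygon has a side of slope $-b/c$, with $0<b<c$ coprime.
The germ is $\diag(1,t^b,t^c)$. Its limit is the sum of the terms of $F$ on
that side, which up to a constant factors as
\[
x^iy^jz^k\prod_{\nu=1}^S\bigl(y^c+\rho_\nu x^{c-b}z^b\bigr),
\qquad S\ge1,\quad\rho_\nu\ne0.
\]
One excludes the case in which the affine part is supported on a single
parabola; this can happen only for $b/c=1/2$.
\smallskip

\noindent{\bf Type V.} Let $f=\sum\gamma_\lambda y^\lambda$ be a root of finite
order $\lambda_0>1$, and let $C>\lambda_0$ be rational. Put
\[
\alpha_{f,C}(t)=\begin{pmatrix}
1&0&0\\ t^a&t^b&0\\ \underline{f(t^a)}&\underline{f'(t^a)t^b}&t^c
\end{pmatrix},\qquad \frac ca=C,\quad \frac ba=\frac{C-\lambda_0}2+1.
\]
Here underlining deletes the terms of order $\ge c$, and $a$ is the least
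positive integer that makes all entries polynomials. Any other such integer is
a multiple of this one and gives an equivalent germ. We prove in
\S\ref{branchlimit} that the limit is
\begin{equation}\label{conics}
x^{d-2S}\prod_{i}\Bigl(zx-\frac{\lambda_0(\lambda_0-1)}2\gamma_{\lambda_0}y^2
-\frac{\lambda_0+C}2\gamma_{\frac{\lambda_0+C}2}\,yx-\gamma_C(f_i)\,x^2\Bigr),
\end{equation}
where $i$ runs over the $S$ indices with $\ord(f_i-f)\ge C$. The germ is a
marker germ if $C$ is \emph{characteristic}, meaning that $\ord(f_i-f)=C$ for
some $i$; equivalently, \eqref{conics} contains two distinct conics. By
\S\ref{roots}, $p$ is then a singular point of the support and $\ell$ lies in
the tangent cone.

\subsection{The main theorem, and its first half}\label{statement}

\begin{theorem}[Aluffi--Faber]\label{mainmain}
Let $\cC$ be any complex plane curve.
\begin{enumerate}
\item For a marker germ of type I, III, IV or V, the closure of the orbit of
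$\tilde\alpha(0)$ is a component of the PNC. For type II, the same holds for
the closure of the union of these orbits as $p$ ranges over the ordinary
points of a nonlinear component $\cD$.
\item The PNC has no other components.
\end{enumerate}
\end{theorem}

For part (1) we must show that the sets in question are irreducible of
dimension $7$.

\begin{lemma}\label{dims}
The group $\Aut(\cX^\circ)$ has dimension $2$ if $\cX^\circ$ is supported on a
parabola or on two crossing lines. It has dimension $1$ for the limits of
types III, IV and V.
\end{lemma}

\begin{proof}
Its Lie algebra consists of the vector fields
\[
(a_0+a_1y+a_2z)\partial_y+(b_0+b_1y+b_2z)\partial_z
\]
tangent to every component of $\cX^\circ$. For two or more lines through the
origin, these are the linear fields having each line as an eigenline. They
form a space of dimension $2$ for two lines, and $1$ for more.

In the other cases one component is $z=\kappa y^\lambda$ with $\kappa\neq0$
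and $\lambda>1$, after an affine change of coordinates if necessary. Tangency
to it means
\[
b_0+b_1y+b_2\kappa y^\lambda
=\lambda\kappa y^{\lambda-1}(a_0+a_1y+a_2\kappa y^\lambda).
\]
The exponents $0,1,\lambda-1,\lambda,2\lambda-1$ are distinct, except that
$\lambda-1=1$ if $\lambda=2$. So the solutions are spanned by
$\epsilon=y\partial_y+\lambda z\partial_z$ and, if $\lambda=2$, also
$\tau=\partial_y+2\kappa y\partial_z$. This settles the parabola.

In type IV, $\epsilon$ is tangent to all components. If $\lambda=2$ there is a
further component, either $y=0$ or $z=\kappa'y^2$ with $\kappa'\ne\kappa$
(possibly $\kappa'=0$), and $\tau$ is not tangent to it. In type V the
components are $z=\kappa y^2+\gamma$, for $\gamma=0$ and at least one other
value. Then $\tau$ is tangent to all of them and $\epsilon$ is not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainmain}(1)]
Types III, IV and V follow from the lemma and \S\ref{rankone}. In type II the
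affine part is an $S$-fold parabola for every $p$. So the union of the orbits
is the product of an open subset of $\cD$ with a single $6$-dimensional orbit
of pairs (kernel line, curve).

For type I, consider the pairs $(\alpha,\,L^e\cdot(G\circ\alpha))$, where
$\alpha$ is a matrix whose image is the line $z=0$ and $L$ is a nonzero linear
form. They form an irreducible set of dimension $5+2=7$. Those for which $L$
does not vanish at $\ker\alpha$ are dense in it, and form the orbit given by
the marker germ: act by the matrix whose rows are the first two rows of
$\alpha$, and $L$.
\end{proof}

Any germ whose center has image $z=0$ has limit
$(\ini Z)^e\cdot(G\circ\alpha(0))$. Hence \emph{the components of type I
contain every point of $E$ whose matrix has rank $2$.}

\subsection{Kernel stars}
The limit of a germ with center of rank $1$ is a \emph{kernel star} if it
consists of lines through one point of the kernel line, that is, if its affine
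part consists of parallel lines.

\begin{lemma}[{cf.~\cite[Lemma~2.6]{AF1}}]\label{stars}
The points $\tilde\alpha(0)\in E$ for which the limit is a kernel star lie in
a closed set of dimension at most $6$.
\end{lemma}

\begin{proof}
Let $R$ be the part of the graph lying over the singular matrices outside
$\cS$. It is locally closed, of dimension $7$, and disjoint from $E$, so
$\dim(\overline R\cap E)\le6$. Choose coordinates in the source so that the
vertex of the star is $(0:0:1)$. Then the third column of $\alpha(0)$ vanishes
and $\ini(F\circ\alpha)$ does not involve $z$. Replacing the third column of
$\alpha(t)$ by zero therefore changes neither $\alpha(0)$ nor
$\ini(F\circ\alpha)$. The generic point of the new arc lifts to $R$, so
$\tilde\alpha(0)\in\overline R$.
\end{proof}

\section{Proof of the main theorem: germs with center of rank
one}\label{reduction}

\subsection{Statement}
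This section proves formula \eqref{conics} and the following result.

\begin{prop}\label{key}
Let $\alpha(t)$ be a germ whose center has image a point $p\in\cC$, and whose
limit is not a kernel star. Then, in the coordinates of some flag $(p,\ell)$,
it is equivalent either to $\diag(1,t^b,t^c)$ with $0<b\le c$, or to a germ
$\alpha_{f,C}$.
\end{prop}

\subsection{Substitution in the roots}\label{branchlimit}
Fix a flag and set $x=1$. Let $Y=t^a\eta$, where $a$ is a positive multiple of
the integer $n$ in \eqref{factor}, and either $\eta=y$, or $\eta=1+t^{b-a}y$
with $b>a$. Then
\[
g\longmapsto g(Y)=\sum_\lambda\gamma_\lambda(g)\,t^{a\lambda}\eta^\lambda
\]
is a ring homomorphism $\Cbb((y^{1/n}))\to\Cbb(y^{1/n})((t))$; in the second
case $\eta^\lambda$ is the binomial series. In both cases
$v(g(Y))=v(Y)\ord g$. In the second case $\ini g(Y)$ is a \emph{constant},
namely the leading coefficient of $g$. For a germ with rows $1,Y,Z$, the
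factorization \eqref{factor} gives
\begin{equation}\label{product}
\ini F(1,Y,Z)=\ini h(Y)\cdot\prod_i\ini\bigl(Z-f_i(Y)\bigr).
\end{equation}

\begin{lemma}\label{oneroot}
Let $Y=t^a+t^by$ be as in the second case, and let $Z=r+sy+t^cz$, with $c>0$
and $r,s\in\Cbb[t]$ of degree $<c$. Let $f$ be a root of order $\lambda_0$,
with $1<\lambda_0\le\infty$. Then $f(Y)\equiv r+sy\pmod{t^c}$ if and only if
\[
r=\underline{f(t^a)},\qquad s=\underline{f'(t^a)t^b},\qquad
c\le a\lambda_0+2(b-a).
\]
Assume this is so. If the inequality is strict, the limit of the germ
$(1,Y,Z)$ is a kernel star. If it is an equality, the limit is \eqref{conics},
with $C=c/a$.
\end{lemma}

\begin{proof}
We have
\[
f(Y)=\sum_{\lambda}\sum_{k\ge0}\binom\lambda k\gamma_\lambda\,
t^{a\lambda+k(b-a)}y^k.
\]
The terms with $k\le1$ add up to $f(t^a)+f'(t^a)t^by$. If $f\neq0$, the unique
term of least order with $k\ge2$ is the one with $(\lambda,k)=(\lambda_0,2)$;
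it is nonzero because $\lambda_0>1$. This proves the first assertion.

When the congruence holds, the same expansion gives
\[
Z-f(Y)=t^c\bigl(z-\kappa y^2-\mu y-\gamma_C(f)\bigr)+\cdots
\]
for some constants $\kappa,\mu$. If the inequality is strict, then $\kappa=0$.
In the case of equality, $\kappa=\binom{\lambda_0}2\gamma_{\lambda_0}$, and
$\mu=\lambda\gamma_\lambda$ for $\lambda=(\lambda_0+C)/2$. Now write, for any
root $f_i$,
\[
Z-f_i(Y)=\bigl(Z-f(Y)\bigr)-(f_i-f)(Y).
\]
If $\ord(f_i-f)<C$, the last term dominates, and the leading coefficient is a
constant. Otherwise the leading coefficient is
$z-\kappa y^2-\mu y-\gamma_C(f_i)$. Since $\ini h(Y)$ is also constant,
\eqref{product} shows that the affine part of the limit is
\[
\prod_{\ord(f_i-f)\ge C}\bigl(z-\kappa y^2-\mu y-\gamma_C(f_i)\bigr).
\]
This consists of parallel lines if $\kappa=0$, and homogenizes to
\eqref{conics} in the case of equality.
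\end{proof}

Applied to $\alpha_{f,C}(t^n)$, the lemma proves formula \eqref{conics}.

\subsection{Proof of Proposition~\ref{key}}
\emph{The flag.} In the coordinates of any flag at $p$, the rows of
$\alpha(t)$ satisfy $v(X)=0$ and $v(Y),v(Z)>0$, and the kernel line is
$\ini X=0$.

Suppose first that all nonzero $\Cbb$-linear combinations of $Y$ and $Z$ have
the same order $b$. Then $\ini Y$ and $\ini Z$ are independent, and the limit
is $(\ini X)^{d-m}F_m(\ini Y,\ini Z)$. As this is not a kernel star, $\ini X$,
$\ini Y$, $\ini Z$ are independent. Hence
$\alpha(t)=\diag(1,t^b,t^b)M(t)$ with $M(0)$ invertible, and we are done.

Otherwise one combination has larger order than another, and hence than all
those not proportional to it. It corresponds to a line $\ell$ through $p$, and
in the coordinates of the flag $(p,\ell)$ we have
\begin{equation}\label{orders}
0=v(X)<v(Y)<v(Z).
\end{equation}
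These relations are preserved by equivalence.
\smallskip

\emph{Column reduction.} Since $\Cbb[[t]]$ is a discrete valuation ring,
column operations make $\alpha(t)$ lower triangular, with diagonal entries
$1,t^b,t^c$. Setting $x=1$, we get
\[
X=1,\qquad Y=q+t^by,\qquad Z=r+sy+t^cz\qquad(q,r,s\in\Cbb[[t]]).
\]
If $t^b$ divides $q$, use the second column to make $q=0$. If not, then
$a=v(q)$ satisfies $0<a<b$. Take an $a$-th root of $q$ as the new parameter and
rescale the last two columns by units, so that $q=t^a$. Finally, replace $t$
by $t^n$, and use the third column to reduce $r$ and $s$ modulo $t^c$. Now $Y$
has one of the two forms of \S\ref{branchlimit}.
\smallskip

\emph{The congruence.} The limit is not a kernel star, so its equation
involves $z$. By \eqref{product}, so does $\ini(Z-f(Y))$ for some root $f$.
This says that
\[
f(Y)\equiv r+sy\pmod{t^c}.
\]
In particular $v(f(Y))\ge\min(v(r),v(s),c)=v(Z)$. By \eqref{orders} this
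exceeds $v(Y)$, so $\lambda_0=\ord f>1$.

If $Y=t^by$, every term of $f(Y)$ has degree $>1$ in $y$. Hence $r=s=0$, and
the germ is $\diag(1,t^b,t^c)$, with $0<b<c$ by \eqref{orders}.

If $Y=t^a+t^by$, Lemma~\ref{oneroot} gives $r=\underline{f(t^a)}$,
$s=\underline{f'(t^a)t^b}$, and $c=a\lambda_0+2(b-a)$, since the limit is not
a kernel star. Thus $C=c/a>\lambda_0$, and the germ is equivalent to
$\alpha_{f,C}$.\qed

\section{End of the proof, and boundaries of orbits}\label{conclusion}

\subsection{Proof of Theorem~\ref{mainmain}(2)}
Let $\Delta$ be the set of points $(\alpha,\cX)\in E$, with $\alpha$ of rank
$1$, such that
\begin{itemize}
\item $\cX$ is a kernel star, or
\item the image of $\alpha$ is special, and $\cX^\circ$ is supported on a
parabola or on two crossing lines.
\end{itemize}
By \S\ref{rankone} and Lemma~\ref{dims}, the points of the second kind form
finitely many orbits of dimension $6$. With Lemma~\ref{stars}, this gives
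$\dim\overline\Delta\le6$. So each component of $E$ has a point that lies
neither in $\Delta$ nor in another component. It therefore suffices to show
that every point $\tilde\alpha(0)=(\alpha(0),\cX)$ of $E\setminus\Delta$ lies
in one of the components in part~(1).

Centers of rank $2$ were dealt with in \S\ref{statement}. So let $\alpha(0)$
have image $p\in\cC$. By Proposition~\ref{key}, we may assume that $\alpha(t)$
is either $\diag(1,t^b,t^c)$, with $0<b\le c$ coprime, or $\alpha_{f,C}$.
\smallskip

\emph{Suppose $p$ is special.} Then $\cX^\circ$ is not supported on a parabola
or on at most two lines. If the germ is diagonal with $b=c$, then $\cX^\circ$
is the tangent cone, so the germ is of type III. If it is diagonal with $b<c$,
then $-b/c$ is the slope of a side of the Newton polygon, because the limit is
not a monomial. Also $\ell$ lies in the tangent cone, as otherwise $y^m$ would
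be the only monomial of least weight. So the germ is of type IV. If the germ is
$\alpha_{f,C}$, then \eqref{conics} contains two distinct conics, so it is of
type V.
\smallskip

\emph{Suppose $p$ is ordinary,} on a component $\cD$ with multiplicity $S$ and
affine equation $\phi$. For a diagonal germ, $\cX^\circ$ is defined by the
$S$-th power of the part of least weight of $\phi$. This part is linear unless
$\cD$ is nonlinear and tangent to $\ell$, in which case it is $y^2$, $\rho z$
or $y^2+\rho z$, by \eqref{phi}. Only the last does not give a kernel star. For
the germ $\alpha_{f,C}$, the component $\cD$ is nonlinear because
$1<\ord f<\infty$, and by \S\ref{roots} the product \eqref{conics} consists of
one conic repeated $S$ times. In both cases, then, $\cD$ is nonlinear and
$\cX^\circ$ is an $S$-fold parabola. By \S\ref{rankone}, $\tilde\alpha(0)$ lies
in the orbit given by the marker germ of type II at $p$.\qed

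\subsection{Proof of Theorem~\ref{main}}
After scaling, a $\Cbb((t))$-valued point of $\PGL(3)$ is a germ $\alpha(t)$.
If $\alpha(0)\in\cS$, then $\tilde\alpha(0)$ lies in one of the components of
Theorem~\ref{mainmain}. Projecting to $\Pbb^N$, we see that the limit lies in
the orbit closure of the corresponding curve of \S\ref{germlist}. That orbit
has dimension at most $7$, so the curve has infinite stabilizer.

If $\alpha(0)$ is singular and not in $\cS$, the limit is $F\circ\alpha(0)$.
Choose a line containing the image of $\alpha(0)$; it is not contained in
$\cC$. The matrices whose image is this line form one orbit, with $\alpha(0)$
in its closure, and they transform $\cC$ into the cones over its intersection
with the line. The limit thus lies in the orbit closure of such a cone.\qed

\end{document}
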